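\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\Gn}{\boldsymbol{\mathscr{G}}_n}
\newcommand{\CX}{\boldsymbol{\mathscr{X}}^{\sigma}}
\newcommand{\Cn}{\mathbf{C}_n}
\newcommand{\Cs}{\smash{\underset{\raise.375ex\hbox{$\smash\sim$}}{\mathbf{C}}}{}_n^{\sigma}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tp}{\mathscr{T}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\rest}[1]{{\upharpoonright}_{#1}}
\DeclareMathOperator{\ran}{ran}
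\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{G\"odel algebras: natural dualities from a separation lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrer and Priestley constructed a family of natural dualities for the variety generated by a finite Heyting chain, and showed that exactly one of them is full. We give a short elementary proof of this result. A single separation lemma supplies the dualities and shows that the distinguished one is full, indeed strong. No previously known duality is used. The two-way translation to Priestley/Esakia duality, on which the original proof of fullness rests, is recovered afterwards.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our subject is the variety $\Gn=\mathbb{ISP}(\Cn)$ generated by the Heyting chain $\Cn$ with $n$ elements. Its members are the algebras of $n$-valued G\"odel logic, and it has served as a proving ground for natural duality theory since Davey \cite{D76} showed that $\Cn$ is dualised by its endomorphisms. For $n\geq4$ Davey's duality is not full, and partial endomorphisms have to be brought in. Davey and Talukder \cite[Theorem~6.1]{DT05} showed that for $n=4$ a strong duality is obtained from one endomorphism and one partial endomorphism.

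Cabrer and Priestley \cite{CP} treated every $n\geq 4$. They introduced $2^{n-3}(n-2)$ alter egos for $\Cn$, each having $n-3$ partial operations and one total operation. They proved that all of these yield dualities and that precisely one yields a full duality \cite[Theorems~3.3 and~5.1]{CP}. Our purpose is to prove this result from first principles.

To show where the saving lies, we recall what the existing arguments require. In \cite{CP} the dualities are derived from Davey's theorem, by means of the Test Algebra Lemma and a version of the piggyback argument of Davey and Werner \cite{DW}, which in turn relies on Priestley duality. Translations are then built in both directions between natural duals and Esakia spaces, and fullness is decided by sending a structure to the Esakia side and back. For the positive assertions there is a second route. One may start from the known full duality given by all the partial endomorphisms of $\Cn$, and pass to a generating set. Cabrer and Priestley later worked with such generating sets for Sugihara algebras \cite{CPSug}. That route needs a combinatorial statement like our Lemma~\ref{lem:moves} and, on top of it, the duality and strong duality theorems which supply its starting point (see \cite[Chapters~2, 3 and~7]{CD98}). The strong piggyback theorems of Davey, Haviar and Priestley \cite{DHP} concern total structures, and so do not cover these alter egos.

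We replace all of this machinery by the following observation, whose proof takes a few lines once Lemma~\ref{lem:moves} is available. If a closed subset $K$ of a power of $C_n$ is closed under the relevant partial endomorphisms, and $y\notin K$, then some term function equals $\top$ throughout $K$ but not at $y$. Taking for $K$ the set on which a morphism equals $\top$ gives duality. Taking for $K$ a closed substructure gives fullness. The remaining alter egos are ruled out by inspecting a single partial operation. From the general theory we take only the formal set-up of the hom-functors and evaluation maps.

Several ingredients are borrowed. The idea of recording only where a map takes the value $\top$, and recovering its other values with endomorphisms, goes back to \cite{D76,DW}; we use it in the form found in the proof of \cite[Proposition~3.2]{CP}. Taking a finite join and then a finite meet is the compactness argument familiar from Priestley's representation theorem \cite{P70} and from the lattice form of the Stone--Weierstrass theorem. The two identities in Section~\ref{sec:chains} and the two small structures in Section~\ref{sec:full} come from \cite{CP}. All are verified here. Our contribution is to run the separation argument directly in a power of $C_n$, where it serves for both evaluation maps, and to give a direct test for the failure of fullness.

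Section~\ref{sec:chains} contains the combinatorics, Section~\ref{sec:dual} establishes the dualities, and Section~\ref{sec:full} determines which is full. That completes the proof. As a supplement, Section~\ref{sec:trans} derives the translation theorems of \cite{CP}. We do not revisit the applications to amalgamation and coproducts. We assume that $n\geq4$, except in a remark at the end of Section~\ref{sec:full}.

\section{Heyting chains and their partial endomorphisms}\label{sec:chains}

The algebra $\Cn=(C_n;\wedge,\vee,\to,\bot,\top)$ is the chain $0<1<\dots<n-1$, with $\bot=0$ and $\top=n-1$, in which $a\to b$ equals $\top$ if $a\leq b$ and equals $b$ otherwise. Its subalgebras are the subsets containing $0$ and $\top$. A \emph{partial endomorphism} is a homomorphism from a subalgebra into $\Cn$. By the formula for $\to$, these are the maps on subalgebras which preserve $0$, $\top$ and the order, and which identify two elements only by sending both to $\top$.

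We use the following partial endomorphisms, named as in \cite{CP}. Here $1\leq i\leq n-3$ and $1\leq j\leq n-2$.
\begin{itemize}
\item $g_i$ has domain $C_n\setminus\{i\}$; it lowers $i+1$ to $i$ and fixes everything else.
\item $f_i=g_i^{-1}$ has domain $C_n\setminus\{i+1\}$; it raises $i$ to $i+1$ and fixes everything else.
\item $h_j$ is total; it raises each of $j,\dots,n-2$ by one and fixes everything else.
\end{itemize}
With empty composites omitted, we have
\begin{align}
h_1&=(f_1\circ\dots\circ f_{j-1})\circ h_j,\label{eq:h}\\
f_i&=(g_{i-1}\circ\dots\circ g_1)\circ h_1\circ(g_{n-3}\circ\dots\circ g_{i+1})\quad\text{on }\dom f_i.\label{eq:f}
\end{align}
In \eqref{eq:h}, the map $h_j$ raises $j,\dots,n-2$, after which $j-1,\dots,1$ are raised in turn. In \eqref{eq:f}, the elements $i+2,\dots,n-2$ are lowered and then raised, the elements $1,\dots,i-1$ are raised and then lowered, and $i$ is only raised.

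We call the maps $f_i$, $g_i$ and $h_1$ \emph{moves}. A partial endomorphism $u$, and in particular a move, can be applied to a map $x\colon S\to C_n$ whenever $\ran x\subseteq\dom u$, and the result is $u\circ x$. If $x$ is a homomorphism then so is $u\circ x$. The moves $f_i$ and $g_i$ let us shift any value of a homomorphism, other than $0$ and $\top$, to an adjacent vacant place in the chain.

The case of equality in the following lemma is \cite[Lemma~2.3]{CP}, and we treat that case in the same way.

\begin{lemma}\label{lem:moves}
Let $\A\in\Gn$ and let $x,y\colon\A\to\Cn$ be homomorphisms with $x^{-1}(\top)\subseteq y^{-1}(\top)$. Then a finite sequence of moves takes $x$ to $y$. If $x^{-1}(\top)=y^{-1}(\top)$, the move $h_1$ is not needed.
\end{lemma}

\begin{proof}
Since $x(a)\leq x(b)$ is equivalent to $x(a\to b)=\top$, and likewise for $y$, we have
\[
x(a)\leq x(b)\ \Longrightarrow\ y(a)\leq y(b).
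\]
If $x^{-1}(\top)=y^{-1}(\top)$, the converse holds too, so $x$ and $y$ rank the elements of $A$ in the same way. Shifting their values other than $\top$ as far down as possible therefore turns $x$ and $y$ into the same map. Shifts are reversible, so this case is settled.

Otherwise choose $a$ with $x(a)\neq\top=y(a)$, and let $k$ be the largest value of $x$ below $\top$. By the displayed implication, $y$ equals $\top$ on $x^{-1}(k)$; in particular $k\neq0$. Shift $k$ up to $n-2$ and apply $h_1$. The resulting homomorphism $x'$ has fewer values than $x$, and
\[
(x')^{-1}(\top)=x^{-1}(\{k,\top\})\subseteq y^{-1}(\top).
\]
Induction on $|\ran x|$ completes the proof.
\end{proof}

\section{Separation and natural dualities for $\Gn$}\label{sec:dual}

We first fix terminology. Let
\[
\Sigma_n=\{f_1,g_1\}\times\dots\times\{f_{n-3},g_{n-3}\}\times\{h_1,\dots,h_{n-2}\}.
\]
Each $\sigma=(\sigma_1,\dots,\sigma_{n-2})\in\Sigma_n$ determines an alter ego $\Cs=(C_n;\sigma,\Tp)$, where $\Tp$ is discrete. A power $C_n^S$, with $S\neq\emptyset$, carries the product topology and the partial operations $x\mapsto\sigma_i\circ x$. A \emph{substructure} is a subset, possibly empty, which is closed under these operations wherever they are defined. A map $\phi$ \emph{preserves} a partial operation $u$ if, whenever $u(x)$ is defined, $u(\phi(x))$ is defined and equals $\phi(u(x))$. The category $\CX$ consists of the isomorphic copies of topologically closed substructures of powers of $\Cs$, with the continuous maps preserving every $\sigma_i$ as morphisms.

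For $\A\in\Gn$, the homomorphisms $\A\to\Cn$ form a closed substructure $\D(\A)$ of $(\Cs)^A$. For $\X\in\CX$, the morphisms $\X\to\Cs$ form a subalgebra $\E(\X)$ of $\Cn^X$. The evaluation maps
\[
e_{\A}\colon\A\to\E\D(\A),\quad e_{\A}(a)(x)=x(a),
\qquad
\varepsilon_{\X}\colon\X\to\D\E(\X),\quad\varepsilon_{\X}(x)(\phi)=\phi(x),
\]
are embeddings, simply because $\A$ and $\X$ embed in powers of $\Cn$ and $\Cs$ (see \cite[Section~1.5]{CD98}). The alter ego \emph{yields a duality} on $\Gn$ if every $e_{\A}$ is surjective. The duality is \emph{full} if every $\varepsilon_{\X}$ is surjective as well.

The \emph{term functions} $C_n^S\to C_n$ form the algebra $\T_S\in\Gn$ generated, under the pointwise operations, by the projections $\pi_s$ for $s\in S$. Each depends on finitely many coordinates, and so is continuous, and each preserves all partial endomorphisms. Call a subset of $C_n^S$ \emph{stable} if it is topologically closed and closed under moves.

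\begin{lemma}[Separation Lemma]\label{lem:sep}
Let $K\subseteq C_n^S$ be stable and let $y\in C_n^S\setminus K$. Then there is a term function which equals $\top$ throughout $K$ but not at $y$.
\end{lemma}

\begin{proof}
Let $x\in K$. Evaluation at $x$ and evaluation at $y$ are homomorphisms $\T_S\to\Cn$. A sequence of moves taking the first to the second would, on restriction to the projections, take $x$ to $y$. Since $K$ is stable there is no such sequence. So Lemma~\ref{lem:moves} gives $t_x\in\T_S$ with $t_x(x)=\top\neq t_x(y)$. Finitely many of the open sets $t_x^{-1}(\top)$ cover the compact set $K$. The join of the corresponding $t_x$ equals $\top$ on $K$, and it differs from $\top$ at $y$ because $\Cn$ is a chain.
\end{proof}

\begin{proposition}\label{prop:term}
Let $X\subseteq C_n^S$ be stable. Then every continuous map $\phi\colon X\to C_n$ which preserves the moves is the restriction of a term function.
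\end{proposition}

\begin{proof}
Every move fixes $\top$, so $K=\phi^{-1}(\top)$ is stable. For each $y\in X\setminus K$ choose a term function $t_y$ as in Lemma~\ref{lem:sep}. Finitely many of the open sets $\{\,z\mid t_y(z)\neq\top\,\}$ cover the compact set $X\setminus K$. Let $t$ be the meet of the corresponding $t_y$. Then $t$ and $\phi$ take the value $\top$ at the same points of $X$.

Now let $1\leq k\leq n-1$ and put $u=h_1^{\,n-1-k}$, so that $u(c)=\top$ if and only if $c\geq k$. Both $\phi$ and $t$ preserve $u$. Hence, for $x\in X$,
\[
\phi(x)\geq k\iff\phi(u\circ x)=\top\iff t(u\circ x)=\top\iff t(x)\geq k.
\]
Therefore $\phi=t\rest{X}$.
\end{proof}

We can now prove the first half of Cabrer and Priestley's result \cite[Theorem~3.3]{CP}.

\begin{theorem}\label{thm:dual}
For every $\sigma\in\Sigma_n$, the alter ego $\Cs$ yields a duality on $\Gn$.
\end{theorem}

\begin{proof}
Let $\A\in\Gn$ and $\phi\in\E\D(\A)$. The set $\D(\A)$ is stable in $C_n^A$. Suppose that $i\leq n-3$, that $x\in\D(\A)$ and that $y=\sigma_i^{-1}\circ x$ is defined. Then $y\in\D(\A)$ and $x=\sigma_i\circ y$, so $\phi(x)=\sigma_i(\phi(y))$. Thus $\phi$ preserves $\sigma_i^{-1}$ as well as $\sigma_i$. So it preserves every $f_i$ and $g_i$ and, by \eqref{eq:h}, also $h_1$. By Proposition~\ref{prop:term} there are a term $t$ and elements $a_1,\dots,a_m\in A$ such that
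\[
\phi(x)=t(x(a_1),\dots,x(a_m))=x(t(a_1,\dots,a_m))\quad\text{for all }x\in\D(\A).
\]
Hence $\phi=e_{\A}(t(a_1,\dots,a_m))$.
\end{proof}

\section{Which of the dualities are full?}\label{sec:full}

We turn to the second half \cite[Theorem~5.1]{CP}. Sufficiency is another application of the Separation Lemma. For necessity we use the same two structures as Cabrer and Priestley, but we have no need to compute anything from them.

\begin{theorem}\label{thm:full}
Let $\sigma\in\Sigma_n$. The duality yielded by $\Cs$ is full if and only if $\sigma=(g_1,\dots,g_{n-3},h_1)$.
\end{theorem}

\begin{proof}
Let $\sigma=(g_1,\dots,g_{n-3},h_1)$ and let $\X$ be a closed substructure of $(\Cs)^S$. By \eqref{eq:f}, the set $X$ is stable and every morphism $\X\to\Cs$ preserves the moves. So $\E(\X)=\{\,t\rest{X}\mid t\in\T_S\,\}$, by Proposition~\ref{prop:term}. Given a homomorphism $\alpha\colon\E(\X)\to\Cn$, define $y\in C_n^S$ by $y(s)=\alpha(\pi_s\rest{X})$. Since the projections generate $\T_S$, we have $\alpha(t\rest{X})=t(y)$ for all $t\in\T_S$. In particular, any term function equal to $\top$ throughout $X$ equals $\top$ at $y$. Lemma~\ref{lem:sep} gives $y\in X$, and so $\alpha=\varepsilon_{\X}(y)$. Thus the duality is full.

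For the converse, we claim that for any $\sigma\in\Sigma_n$ and any $i\leq n-3$, each structure $\D(\A)$ has the following property:
\begin{equation}\label{eq:test}
\text{if $\sigma_i$ fixes every point of its domain, then $\sigma_i$ is defined everywhere.}
\end{equation}
Indeed, suppose that $\sigma_i$ is undefined at $x\in\D(\A)$. Then the least non-zero value $k$ of $x$ is not $\top$. Let $c$ be the element of $\{i,i+1\}$ which lies in $\dom\sigma_i$. Let $u$ be the partial endomorphism on $\ran x$ which sends $0$ to $0$, sends $k$ to $c$, and sends everything else to $\top$. Then $u\circ x\in\D(\A)$ has range $\{0,c,\top\}$, so $\sigma_i$ is defined at this point and does not fix it. This proves the claim.

Now let $\sigma\neq(g_1,\dots,g_{n-3},h_1)$. It suffices to find a substructure of $\Cs$ which violates \eqref{eq:test}, since it cannot be isomorphic to any $\D(\A)$.

\smallskip
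\noindent\textbf{Case 1}: $\sigma_i=f_i$ for some $i$. The set $\{i+1,\dots,\top\}$ is a substructure, since only $g_i$ could lead out of it. On this set $f_i$ is undefined at $i+1$ and fixes every other point.

\smallskip
\noindent\textbf{Case 2}: $\sigma=(g_1,\dots,g_{n-3},h_j)$ with $j>1$. Every operation defined at $1$ fixes it, so $\{1,\top\}$ is a substructure. On this set $g_1$ is undefined at $1$ and fixes $\top$.
\end{proof}

A duality is \emph{strong} if every closed substructure $X$ of a power of the alter ego is term-closed, that is, for each $y\notin X$ there are two term functions which agree on $X$ and differ at $y$ \cite[Chapter~3]{CD98}. For $\sigma=(g_1,\dots,g_{n-3},h_1)$ this is immediate from \eqref{eq:f} and Lemma~\ref{lem:sep}. So the full duality is strong.

The same arguments apply to the two smallest non-trivial chains. For $n=3$ the only move is $h_1$, and for $n=2$ there are no moves. We recover the known strong dualities given by $(C_3;h_1,\Tp)$ and $(C_2;\Tp)$, the latter being Stone duality.

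\section{Recovering the translation to Priestley/Esakia duality}\label{sec:trans}

Theorems~\ref{thm:dual} and~\ref{thm:full} did not need the two-way translation of \cite[Theorems~4.3 and~4.6]{CP}. Since it is of independent interest, we indicate how it fits in, with a proof which condenses the one in \cite{CP}.

Let $\A\in\Gn$. Its Priestley/Esakia dual is the set $Y$ of prime filters of $\A$, ordered by inclusion. The sets $W_a=\{\,P\in Y\mid a\in P\,\}$ and their complements generate a Hausdorff topology on $Y$, and the $W_a$ are exactly the clopen up-sets \cite{P70}. We use this last fact only to express part~(ii) below in terms of $Y$ alone. Fix $\sigma\in\Sigma_n$, with last entry $h_j$. For $x\in\D(\A)$ write $P_x=x^{-1}(\top)$. Let $\simeq$ be the equivalence relation on $\D(\A)$ generated by the pairs $(x,\sigma_i\circ x)$ with $i\leq n-3$.

\begin{theorem}\label{thm:trans}
The structures $\D(\A)$ and $Y$ determine each other as follows.
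\begin{enumerate}
\item[\upshape(i)] The map $x\mapsto P_x$ induces a homeomorphism from $\D(\A)/{\simeq}$ onto $Y$. For each $P\in Y$ the set $\up P$ is a chain with at most $n-1$ elements. A point $Q$ covers $P$ if and only if $P\neq Q$ and $(P,Q)=(P_x,P_{h_j\circ x})$ for some $x\in\D(\A)$.
\item[\upshape(ii)] The map $x\mapsto(P_x,\ran x)$ is a bijection from $\D(\A)$ onto the set of pairs $(P,U)$ in which $P\in Y$ and $U$ is a subalgebra of $\Cn$ with $|U|=|\up P|+1$. Under this bijection $\sigma_i$ is defined at $(P,U)$ exactly when $U\subseteq\dom\sigma_i$, and its value is $(P',\sigma_i(U))$. Here $P'$ is the upper cover of $P$ if $i=n-2$ and $n-2\in U$, and $P'=P$ otherwise. The topology is generated by the sets
\[
\{\,(P,U)\mid k\in U\text{ and }|\down k\cap U|=|\up P\cap W|+1\,\},
\]
where $k\in C_n$ and $W$ is a clopen up-set of $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
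We first show that, for $x\in\D(\A)$,
\begin{equation}\label{eq:up}
\up P_x=\{\,x^{-1}(\up k)\mid k\in\ran x\setminus\{0\}\,\}.
\end{equation}
The sets listed are distinct prime filters containing $P_x$. Conversely, given $P\in\up P_x$, choose $a\in P$ with $k=x(a)$ least. If $x(b)\geq k$ then $a\to b\in P_x\subseteq P$, and so $b\in P$. Hence $P=x^{-1}(\up k)$, and $k\neq0$ because $P$ is proper.

Every $P\in Y$ contains some $P_x$. For otherwise the open sets $\{\,x\mid x(a)=\top\,\}$, with $a\notin P$, cover $\D(\A)$. Then some finite join of elements outside $P$ is sent to $\top$ by every $x$, and so equals $\top$, although $P$ is prime. By \eqref{eq:up}, therefore, $P=x^{-1}(\up k)$ for some $x$ and some $k\geq1$; that is, $P=P_z$ for $z=h_1^{\,n-1-k}\circ x$. So $x\mapsto P_x$ is a surjection, plainly continuous, from a compact space onto a Hausdorff space. By Lemma~\ref{lem:moves} its fibres are the $\simeq$-classes. Together with \eqref{eq:up}, this proves the first two assertions of~(i).

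By \eqref{eq:up} we have $|\ran x|=|\up P_x|+1$, and by shifting values we can give $x$ any subalgebra of this size as its range without changing $P_x$. Again by \eqref{eq:up},
\[
x(a)=k\iff k\in\ran x\ \text{ and }\ |\down k\cap\ran x|=|\up P_x\cap W_a|+1.
\]
So $(P_x,\ran x)$ determines $x$, and the subbasic open sets $\{\,x\mid x(a)=k\,\}$ correspond to the sets described in~(ii). The maps $f_i$ and $g_i$ leave $P_x$ unchanged. The filter $P_{h_j\circ x}=x^{-1}(\{n-2,\top\})$ equals $P_x$ if $n-2\notin\ran x$, and is the upper cover of $P_x$ otherwise. This proves~(ii). It also proves the last assertion of~(i), since each non-maximal $P$ occurs in a pair $(P,U)$ with $n-2\in U$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CP}
L.\,M. Cabrer and H.\,A. Priestley, G\"odel algebras: interactive dualities and their applications, \emph{Algebra Universalis} \textbf{74} (2015). Results are numbered here as in arXiv:1312.0413.

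\bibitem{CPSug}
L.\,M. Cabrer and H.\,A. Priestley, Sugihara algebras: admissibility algebras via the Test Spaces Method, arXiv:1809.07816.

\bibitem{CD98}
D.\,M. Clark and B.\,A. Davey, \emph{Natural Dualities for the Working Algebraist}, Cambridge University Press, 1998.

\bibitem{D76}
B.\,A. Davey, Dualities for equational classes of Brouwerian algebras and Heyting algebras, \emph{Trans. Amer. Math. Soc.} \textbf{221} (1976), 119--146.

\bibitem{DHP}
B.\,A. Davey, M. Haviar and H.\,A. Priestley, Piggyback dualities revisited, \emph{Algebra Universalis} \textbf{76} (2016); arXiv:1501.02512.

\bibitem{DT05}
B.\,A. Davey and M.\,R. Talukder, Dual categories for endodualisable Heyting algebras: optimization and axiomatization, \emph{Algebra Universalis} \textbf{53} (2005), 331--355.

\bibitem{DW}
B.\,A. Davey and H. Werner, Piggyback-Dualit\"aten, \emph{Bull. Austral. Math. Soc.} \textbf{32} (1985), 1--32.

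\bibitem{P70}
H.\,A. Priestley, Representation of distributive lattices by means of ordered Stone spaces, \emph{Bull. London Math. Soc.} \textbf{2} (1970), 186--190.

\end{thebibliography}

\end{document}
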